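# Nondeterministic Constraint Logic at Bandwidth 14 and Treewidth 4

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nondeterministic Constraint Logic (NCL) is a standard starting point for PSPACE-hardness reductions. Van der Zanden showed that it is PSPACE-complete on planar AND/OR graphs whose bandwidth is at most a very large, unspecified constant. We show that bandwidth 14 suffices. We also show that NCL is PSPACE-complete on AND/OR graphs of treewidth 4, although every such graph has treewidth at least 3. It follows that Independent Set Reconfiguration is PSPACE-complete on graphs of maximum degree 3 and treewidth 4. At this treewidth only NP-hardness was known. The reconfiguration versions of vertex cover, dominating set and feedback vertex set are PSPACE-complete at treewidth 4 as well.

## 1 Introduction

Hearn and Demaine [5, 6] introduced NCL as a tool for proving puzzles hard. The edges of a weighted graph are reversed one at a time, and every vertex must keep enough incoming weight. The problem is PSPACE-complete on planar graphs made of AND and OR vertices. Van der Zanden [11] proved that it remains so when the bandwidth is at most a constant $c$. His reduction starts from Wrochna's $H$-Word Reconfiguration [9], so $c$ depends on an alphabet that encodes a Turing machine. He noted that $c$ is very large and asked for a better bound. We know of no explicit value in later work.

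We prove two strengthenings of his theorem. The first keeps all of its restrictions and gives $c=14$. The second drops planarity and gives treewidth 4. Since a simple cubic graph has treewidth at least 3, this is within one of the best possible. Both reductions start from NCL itself.

Explicit widths have also been sought for other reconfiguration problems. Bousquet et al. [2] proved that Dominating Set Reconfiguration under token sliding is PSPACE-complete at treewidth 12. They left open an explicit treewidth for token jumping and an explicit bandwidth for token sliding. Recently, Abbas et al. [1] proved that Independent Set Reconfiguration is NP-hard at treewidth 4. We improve both treewidth results and supply the two missing constants.

Our constructions share a three-phase clock, whose winding number lets a few edges check many constraints in turn. This idea is not ours. Winding numbers on a triangle go back to work on 3-colourings [3], and Bousquet et al. [2] synchronise tapes by numbering their cells cyclically. The closest work is [1], where the winding number of a shared token schedules the checks and differences of winding numbers encode truth values. We add a shift register that stores an arbitrary word at treewidth 4, and a way to reset two groups of registers alternately. We analyse the register in a universal cover, a technique that Wrochna [10] used for homomorphism reconfiguration.

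Table 1 lists our results. Entries mean PSPACE-completeness unless stated otherwise, and TS and TJ stand for token sliding and token jumping.

**Table 1.** Earlier and new width bounds.

| Problem | Earlier | This paper |
|---|---|---|
| NCL, planar AND/OR graphs | unspecified bandwidth [11] | bandwidth 14 |
| NCL, AND/OR graphs | unspecified treewidth [11] | treewidth 4 |
| Independent set, TS and TJ | NP-hard at treewidth 4 [1] | treewidth 4, maximum degree 3 |
| Dominating set, TS | treewidth 12 [2] | treewidth 4 |
| Dominating set, TJ | unspecified treewidth [4] | treewidth 4 |

## 2 Preliminaries

### 2.1 Constraint Logic

An *AND/OR graph* is a simple cubic graph with red edges of weight 1 and blue edges of weight 2. Each vertex is an OR vertex, with three blue edges, or an AND vertex, with one blue and two red edges. An orientation is a *legal configuration* if every vertex receives weight at least 2. A *move* passes between legal configurations by reversing one edge.

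> **NCL (C2C)**
> **Instance:** An AND/OR graph and two legal configurations.
> **Question:** Are they connected by a sequence of moves?

> **NCL (C2E)**
> **Instance:** An AND/OR graph, a legal configuration and an edge $e$.
> **Question:** Does some sequence of moves reverse $e$?

**Theorem 1** (Hearn and Demaine [5, 6]). *Both problems are PSPACE-complete.*

All problems in this paper lie in PSPACE by Savitch's theorem, so we only prove hardness.

We work first with *networks*. These are loopless, uncoloured multigraphs in which each node has one of the following types.

| Type | Degree | Requirement |
|---|---|---|
| free | 1 | none |
| wire | 2 | at least one edge points in |
| or | 3 | at least one edge points in |
| choice | 3 | at least two edges point in |
| and | 3 | the *main* edge points in, or both *side* edges do |
| cross | 4 | each of the two opposite pairs has an edge pointing in |

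Legal configurations and moves are defined as before. A cross node is just two wire nodes drawn at the same point. We call two instances *equivalent* if they have the same answer.

**Lemma 2.** *Subdividing an edge with a wire node gives an equivalent instance.*

*Proof.* Record the last direction on which the two halves agreed. If they disagree, both point to the new node. Then neither end of the original edge needs it, and either recorded direction is legal. Conversely, if an edge can be reversed then neither end needs it, so its halves can be reversed one after the other. ∎

### 2.2 Constraint Logic Gadgets

Every vertex has zero or two red edges, so a gadget cannot have exactly one dangling red edge. (The red-edge terminator drawn in [11] contains a vertex with three red edges, and we do not use it.) The gadgets below have only blue dangling edges. An or node is simply an OR vertex.

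**Terminator (free).** Take OR vertices $k_0,\dots,k_4$ with edges $k_0k_1$, $k_0k_2$, $k_1k_3$, $k_1k_4$, $k_2k_3$, $k_2k_4$, $k_3k_4$, and a dangling edge at $k_0$. Directing the cycle $k_0k_1k_3k_4k_2$ satisfies all five vertices.

**Diamond (wire).** Take a red triangle $pqr$ and an OR vertex $s$ adjacent to $q$ and $r$. The dangling edges are at $p$ and $s$.

**Choice.** Take a red triangle with a dangling edge at each vertex.

**And.** Take a red cycle $m\,u\,t\,u'$ and attach a terminator to $t$. The main edge is at $m$, and the side edges are at $u$ and $u'$.

**Crossover.** Take a red cycle $c_1g_1c_2g_2c_3g_3c_4g_4$ and adjacent OR vertices $o,o'$. Join $o$ to $g_4,g_1$ and $o'$ to $g_2,g_3$. The dangling edges are at $c_1,\dots,c_4$.

Each gadget is planar with its dangling edges on the outer face. Terminators, choice vertices and a larger crossover already appear in [5, 6].

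**Lemma 3.** *Replacing the nodes of a network by these gadgets gives an equivalent instance, provided the resulting graph is simple.*

*Proof.* Call an AND vertex *needy* if its blue edge points away from it. The red edges can be oriented legally exactly when none of them joins two needy vertices. A red edge with no needy end can be reversed at will. It therefore suffices to follow the blue edges.

Each gadget enforces its requirement. For the choice and and gadgets this is immediate. In a diamond whose dangling edges both point out, $p$ is needy and so is one of $q,r$, which is illegal. In a crossover, $o$ and $o'$ cannot both be satisfied by the edge $oo'$, so some $g_i$ is needy. The dangling edges at $c_i$ and $c_{i+1}$ then point in, and these include one from each opposite pair. Thus every sequence of moves restricts to a sequence of moves in the network.

For the converse, extend each legal configuration of the network as follows.

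- In the and gadget, the terminator supplies $t$.
- In the diamond, $rs$ points to $r$. The edge $qs$ points to $s$ exactly when the dangling edge at $s$ points out.
- In the crossover, $g_i$ supplies its OR neighbour exactly when the dangling edges at $c_i$ and $c_{i+1}$ point in. The edge $oo'$ points to $o'$ exactly when $g_4$ or $g_1$ supplies $o$.

Before a dangling edge is turned outwards, the interior can be brought to its new state. In the diamond this takes at most a reversal of $qs$. In the crossover, first give $oo'$ its new direction and then withdraw the surplus supplies. Now reverse the dangling edge, and adjust the gadget at its other end by the opposite procedure. ∎

### 2.3 Circuits

We describe networks as acyclic monotone circuits whose inputs are *switches*. A switch $s$ has value $0$, $1$ or $\bot$, and two outputs. The output $s$ is on when the value is $1$, and $\bar s$ is on when it is $0$. The components and their node types are:

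- a switch (wire);
- a splitter, which copies a signal (and, with the input as main edge);
- an $\wedge$-gate (and, with the output as main edge) or an $\vee$-gate (or);
- a *check* with two or three inputs, which requires one of them to be on (wire or or);
- a *monitor*, which is a check with two inputs that also outputs their conjunction (choice);
- a dump, which ignores its input (free).

A setting of the switches is *feasible* if it passes all checks and monitors. A *step* changes one switch to or from $\bot$, between feasible settings. All signals that change in a step change in the same direction. The *canonical configuration* of a setting directs an edge forwards exactly when its signal is on.

**Lemma 4.** *Two feasible settings are connected by steps if and only if their canonical configurations are connected by moves.*

*Proof.* A legal configuration defines a setting, in which a switch output is on if its edge points forwards. By induction along the circuit, every forward edge carries a signal that is on, so this setting is feasible. A move changes the setting by at most one step.

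Conversely, suppose a step changes a switch to $\bot$. Reverse the edges whose signals go off, in reverse topological order. Outputs are then withdrawn before the inputs that justify them, and the checks hold throughout. A step from $\bot$ is the reverse of this. ∎

### 2.4 Alternating Reconfiguration

Let $G$ be an AND/OR graph. An *option* of a vertex is one of its blue edges, or the pair of its red edges. Let $y$ be an orientation, and let $x$ select at least one option at each vertex. The pair $(x,y)$ is *valid* if all edges of each selected option point to its vertex. An *alternating sequence* is a sequence of valid pairs in which consecutive pairs have the same $x$ or the same $y$.

**Lemma 5.** *Valid pairs $(x,y)$ and $(x',y')$ are joined by an alternating sequence if and only if $y$ and $y'$ are connected by moves. This remains true if we always select exactly one option per vertex.*

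*Proof.* While $x$ is fixed, only edges outside the selected options change, and they can be reversed one at a time. Conversely, consider a move that reverses $e$. Neither end needs $e$, so every vertex has an option that is available both before and after. Select these options, and then reverse $e$. ∎

### 2.5 Clocks

A *cell* is a set consisting of one integer or two consecutive integers. A *motion* is a sequence of cells in which any two consecutive cells are nested.

A *clock* consists of three switches $P_0,P_1,P_2$, called *phases*, and the check $\bar P_0\vee\bar P_1\vee\bar P_2$. At most two phases are on, and our circuits will force at least one to be on. Start with only $P_0$ on. Then any sequence of steps determines a unique motion $(C_\tau)$, with $C_0=\{0\}$, such that the phases that are on at time $\tau$ are the residues of $C_\tau$ modulo 3. We say that the clock *shows* $C_\tau$.

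**Lemma 6.** *Let $(K_\tau)$ and $(C_\tau)$ be motions such that every residue modulo 3 of $K_\tau$ occurs in $C_\tau$. Then there is a multiple $d$ of 3 with $K_\tau\subseteq C_\tau+d$ for all $\tau$.*

*Proof.* At each time there is a unique such multiple $d_\tau$. Choose $h\in K_\tau\cap K_{\tau+1}$. Both $h-d_\tau$ and $h-d_{\tau+1}$ lie in the cell $C_\tau\cup C_{\tau+1}$, so they are equal. ∎

Fix $N\ge3$. A *sweep* is a maximal time interval in which the clock avoids $0$ and $N$, and which takes it from one of these numbers to the other. We use three immediate facts.

1. During a sweep, the clock shows each $\{j\}$ with $0<j<N$.
2. From the start of one sweep to the end of the next, the clock avoids $0$ or it avoids $N$.
3. The clock avoids $N$ until the first sweep has ended. If it finishes at $\{0\}$, it also avoids $N$ from the start of the last sweep onwards. If there is no sweep, it avoids $N$ throughout.

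### 2.6 Graph Parameters

Number the vertices of a graph with distinct integers. The *bandwidth* is the minimum, over all numberings, of the largest difference between adjacent vertices. The *cutwidth* is the minimum of the largest number of edges joining a prefix to the remaining vertices.

A *tree decomposition* is a tree of vertex sets, called bags, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. The *treewidth* is the least $k$ for which bags of size $k+1$ suffice. A treewidth bound of at least 2 is preserved by taking minors and by subdividing edges.

## 3 Parametrization by Bandwidth

**Theorem 7.** *C2C NCL is PSPACE-complete on planar AND/OR graphs of bandwidth at most 14.*

*Proof.* We build a circuit of cutwidth 7 and then lay it out in the plane.

Take a C2C instance $(G,y_s,y_t)$, and extend its configurations to valid pairs $(x_s,y_s)$ and $(x_t,y_t)$. Let $X$ contain a Boolean variable for each option, and $Y$ one for each edge. Validity is a conjunction of clauses $D_1,\ldots,D_m$: one for each vertex, and one for each edge of each option. Put $N=3m$ and give $D_j$ the *address* $3j-2$.

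The circuit has a clock and, for each variable $v$, a *tape* with positions $-N,\ldots,N$. Position $i$ has address $\alpha(i)=|i|$ if $v\in X$, and $\alpha(i)=N-|i|$ if $v\in Y$. Positive positions stand for true and negative positions for false. The tape has switches $h_{-N},\ldots,h_{N-1}$ and checks

$$A_i:\ \bar h_{i-1}\vee h_i\vee P_{\alpha(i)\bmod 3}\quad(|i|\le N),\qquad B_i:\ h_{i-1}\vee\bar h_i\quad(|i|<N).$$

Literals of nonexistent switches are omitted.

The checks $B_i$ force the switch values to consist of ones, then at most one $\bot$, then zeros. Let the *head* be the set of positions $i$ at which neither $\bar h_{i-1}$ nor $h_i$ is on. The head is a cell, and it performs a motion. The checks $A_i$ say precisely that the phases of its addresses are on.

If $\alpha(i)$ is the address of $D_j$, and the truth value of position $i$ makes $v$ satisfy $D_j$, we make $B_i$ a monitor. Its output is on exactly when the head is $\{i\}$. A chain of $\vee$-gates combines all monitor outputs into a signal $O$. The last check is $O\vee P_0\vee P_2$.

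In the initial setting the clock shows $\{0\}$, the heads of $X$ are at position $0$, and the heads of $Y$ are at $\pm N$ according to $y_s$. The target setting is defined in the same way from $y_t$.

**Claim.** *These settings are connected if and only if $y_s$ and $y_t$ are.*

*Proof.* Suppose the settings are connected. By Lemma 6, the addresses of every head always lie in the clock's cell. In particular, the clock finishes at $\{0\}$. The head of a variable in $X$ cannot reach position $0$ while the clock avoids $0$, so its truth value is constant during that time. The same holds for $Y$ while the clock avoids $N$.

Each sweep thus has a fixed assignment. When the clock shows $\{3j-2\}$, the signal $O$ is on, so this assignment satisfies $D_j$. By the three facts on sweeps, $(x_s,y_s)$, the assignments of the sweeps and $(x_t,y_t)$ form an alternating sequence. Now apply Lemma 5.

Conversely, any valid pair allows a sweep in either direction. To advance the clock, turn on the next phase, move the heads one at a time, and turn off the old phase. The last check matters only when the clock shows a single clause address, and then some head is at a monitor. At $\{0\}$ the heads of $X$ may leave position $0$ on either side, and at $\{N\}$ the heads of $Y$ may do so. We can therefore follow any alternating sequence. ∎

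**Claim.** *The circuit has cutwidth at most 7.*

*Proof.* Distribute each phase along a path of splitters. Put the clock first, then the tapes one after another, and then the last check. Between two positions of a tape, at most six edges cross the cut: the three phases, the chain for $O$, and the edges carrying $\bar h_{i-1}$ to $A_i$ and $h_{i-1}$ to $B_i$. Order the nodes of position $i$ as follows.

| Node | phase splitter | $A_i$ | $B_i$ | $\vee$-gate | splitter of $h_i$ | switch | splitter of $\bar h_i$ |
|---|---|---|---|---|---|---|---|
| Cut after it | 7 | 6 | 7 | 6 | 7 | 7 | 6 |

If $B_i$ is not a monitor, the $\vee$-gate is absent and the cut after $B_i$ is 6. At the ends of tapes and paths, some nodes and edges are absent, and the same bound holds. ∎

**Claim.** *A network of wire, or, choice and and nodes, given with an ordering of cutwidth $k\geq 2$, can be converted in polynomial time into an equivalent planar AND/OR graph of bandwidth at most $2k$.*

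*Proof.* If all three neighbours of a node come earlier, or all come later, subdivide one of its edges by a wire node placed next to it in the ordering. This does not increase the cutwidth, so we may assume that no such node exists.

Draw $k$ parallel tracks and process the nodes in order, keeping each edge of the current cut on its own track. An edge may shift to an adjacent empty track, and edges on adjacent tracks may be exchanged at a cross node. These operations bring together the two edges that end at a node. They also provide the adjacent tracks needed when two edges start at a node. Thus each operation uses two adjacent tracks, and the drawing is planar. A wire node with one earlier and one later neighbour can be suppressed.

We place the gadgets in an array with $2k$ columns, two per track, and number its places row by row. Call an edge *short* if it stays in a row, or goes to the next row without moving to the right. A short edge has length at most $2k$.

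Each operation gets a block of two, three or four rows. Consecutive blocks are separated by two rows that contain a diamond on each occupied track, in the first pattern below.

$$\begin{matrix}p&q\\ r&s\end{matrix}\qquad\qquad\begin{matrix}\cdot&p\\ q&r\\ s&\cdot\end{matrix}$$

Inside a block, each uninvolved occupied track contains the first pattern, the second pattern, or two copies of the first, according to the number of rows. Successive diamonds are joined from $s$ to $p$. All these edges are short.

Number the places of the two involved tracks $1,2,3,\ldots$ row by row. An edge between places differing by at most 4 is short. An arriving edge is short if it ends at place 1 or 2, or if it comes from the right track and ends in the first row. A departing edge is short if it starts at one of the last two places, or if it goes to the left track and starts in the last row. The following layouts meet these conditions.

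| Operation | Rows | Places $1,2,3,\ldots$ | Arrive at | Depart from |
|---|---|---|---|---|
| shift | 2 | $\cdot,p,q,r,\cdot,\cdot,s$ | $p$ | $s$ |
| wire | 2 | $p,s,q,r$ | $p,s$ | none |
| or | 2 | $o,p,q,r,s$ | $o,o$ | $s$ |
| choice | 2 | $e_1,e_2,e_3,p,q,r,s$ | $e_1,e_2$ | $s$ |
| and | 4 | $e_1,e_2,t,k_0,e_3,k_1,k_2,k_3,p,k_4,q,r,s$ | $e_1,e_2$ | $s$ |
| cross | 3 | $\cdot,c_1,g_4,c_4,o,g_1,g_3,o',c_2,g_2,c_3$ | $c_1,c_4$ | $c_2,c_3$ |

Here $e_1,e_2,e_3$ are the vertices with dangling edges, in any order. In the or, choice and and layouts, the third dangling edge is joined to the vertex $p$ of an extra diamond, and $s$ departs to the left track. In the cross layout, $c_1$ and $c_2$ use the left track. Nodes at which two edges start use these layouts with the numbering reversed.

The resulting graph is simple and planar, and all its edges are short. It is equivalent to the network by Lemmas 2 and 3. ∎

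Lemma 4 and the three claims prove the theorem. ∎

The same bound holds for the other variant.

**Theorem 8.** *C2E NCL is PSPACE-complete on planar AND/OR graphs of bandwidth at most 14.*

*Proof.* Start from a C2E instance with target edge $e$. Add a variable $g$ to $X$, initially false, and a clause saying that $g$ implies that $e$ is reversed. Build the same circuit.

The switch $h_{N-1}$ on the tape of $g$ can take the value 1 exactly when a sweep from $0$ to $N$ can be completed with $g$ true. By the proof above, this happens exactly when $e$ can be reversed. By the proof of Lemma 4, it is also equivalent to reversing the edge that carries $h_{N-1}$. This edge is subdivided in the layout, and we take its last segment as the target. That segment points forwards only if all the segments do. ∎

## 4 Parametrization by Treewidth

**Theorem 9.** *C2C NCL is PSPACE-complete on AND/OR graphs of treewidth at most 4.*

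We first give a set of pieces from which only graphs of treewidth 4 can be built. We then use them to store a word, and finally we give the reduction.

### 4.1 Circuits with Four Lanes

Our circuit consists of *pieces* arranged in a tree. Adjacent pieces are joined by a *bundle* of four edges, called *lanes*. A signal may travel along a lane in either direction. Using Lemma 2, we suppress switch nodes, so that a switch is just an edge.

- The **source** is a clock with one splitter. Its bundle carries $P_0,P_1,P_2,P_2$.
- An **end** sends three lanes to a check and the fourth to a dump.
- A **full junction** splits each of four incoming lanes between two outgoing bundles.
- A **half junction** splits two incoming lanes between two outgoing bundles. Each other incoming lane passes directly to one outgoing bundle, one to each. A further edge joins the two outgoing bundles.
- A **gate** has two bundles. It performs one of the operations below on distinct lanes $i,j,k$, using new switches.

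$$\begin{array}{ll}
\text{(G1)}& i:=i\wedge s,\quad j:=j\wedge\bar s\\
\text{(G2)}& i:=i\wedge j\\
\text{(G3)}& i:=i\vee j\\
\text{(G4)}& i:=i\vee(j\wedge k)\\
\text{(G5)}& i:=i\vee(j\wedge s),\quad k:=k\wedge\bar s\\
\text{(G6)}& i:=i\wedge s_1,\quad j:=j\wedge s_2,\quad k:=k\wedge s_3,\quad\text{check }\bar s_1\vee\bar s_2\vee\bar s_3
\end{array}$$

A gate places one node on each lane it uses. In G1–G3 these two nodes are adjacent. In G4–G6 the three nodes are adjacent to one further node.

**Lemma 10.** *Consider the network of a circuit built from these pieces.*

*(a) It has treewidth at most 4, even after every or node is replaced by a triangle with one corner for each incident edge.*

*(b) It is equivalent to an AND/OR graph of treewidth at most 4, which can be computed in polynomial time.*

*Proof.* Subdivide each lane of each bundle by a marker. It suffices to decompose each piece so that the four markers of each of its bundles share a bag.

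Given a bag with one vertex on each of four lanes, we can advance along one lane through a bag of size five. In a gate, advance to a bag $Q$ that contains the nodes on the lanes, attach a bag containing $Q$ and the further node, and advance to the other markers. In a full junction, advance in three directions from the bag of the four splitters. In a half junction, use the bag of the two splitters and one marker from each of the three direct edges. Each direction needs only four of these five vertices. The source and the ends start from the bag of their markers, with the splitter added in the case of the source.

(a) Suppose a check is adjacent to vertices $n_1,n_2,n_3$ of a bag, and is replaced by a triangle $c_1c_2c_3$. Attach the path of bags

$$\{n_1,n_2,n_3,c_1\},\quad\{c_1,n_2,n_3,c_2\},\quad\{c_1,c_2,n_3,c_3\}.$$

Every other or node lies on a lane, and a gate has at most one such node. Two corners $c_1,c_2$ of its triangle lie on the lane. To the bag that advances from $c_1$ to $c_2$, attach a bag containing the triangle and the gate's nodes on the other lanes, of which there are at most two. If the gate has a further node, attach one more bag containing it and its three neighbours.

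(b) At each and node, colour the main edge blue and the side edges red. Colour the edges at or nodes blue, and replace dumps by terminators. The two ends of an edge may now disagree on its colour.

As in [5], we repair disagreements in pairs. A *converter* is an AND vertex that subdivides an edge into a blue half and a red half, and has one spare red edge. To *pair* two converters, join their spare edges at a new AND vertex whose blue edge leads to a terminator. The spare edges can then always point to the converters, so each converter acts as a wire node. A terminator has treewidth 3 and hangs from a bridge, so for treewidth a pairing counts as one edge.

Inside pieces, disagreements occur on one edge of G3 and on the three edges at the check of G6. Put a converter on each. In G6, pair two of them. In both gates, pair the remaining converter with a new one on an unused lane.

The gate G3 still has just one node off the lanes. For G6, let $o$ be the check, $c_1,c_2,c_3$ its converters, and $n_1,\ldots,n_4$ the nodes on the lanes, where $c_i$ is adjacent to $n_i$. Pair $c_1$ with $c_2$, and $c_3$ with $n_4$. To the bag $Q\cup\{o\}$, attach $\{o,n_1,n_2,c_1,c_2\}$ and $\{o,n_3,n_4,c_3\}$.

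Next we make the number of red lanes even in each bundle of each piece. This holds for the source, the ends and the junctions, if direct edges are blue. In a gate, colour the remaining unused lanes blue. The total over its two bundles is then 2 or 4. If both counts are odd, turn the converter on the unused lane around in G3 or G6, and colour an unused lane red in any other gate.

Adjacent pieces now disagree on an even number of lanes. Insert converters on these lanes, two at a time, and pair them. Each insertion has the shape of a gate with two adjacent nodes, so it preserves the width. No parallel edges arise. ∎

### 4.2 Storing a Word

Let $\omega:\mathbb Z\to\{0,1\}$ have at least one zero, and let $R$ be an integer with $|3i|\le R$ for every zero $i$. We build a *reader* for $\omega$, with inputs $P,P^+,P^-,W$. The *phase* of an integer $h$ is $P$, $P^+$ or $P^-$ according as $h\equiv0,1,2\pmod3$. The inputs *support* $h$ if its phase is on and, in case $h=3i$ with $\omega(i)=1$, the input $W$ is on too.

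**Lemma 11.** *There is a reader made of $O(R+1)$ pieces, with settings $\rho(h)$ for $|h|\le R$, that has the following properties.*

*(a) The setting $\rho(h)$ is feasible whenever the inputs support $h$. If they support $h$ and $h+1$, then $\rho(h)$ and $\rho(h+1)$ are connected by steps.*

*(b) Take any sequence of steps in a surrounding circuit, with the reader starting in some $\rho(h)$. We can assign to the reader a* position *at each time, so that the positions form a motion and:*

- *the phases of the elements of the position are on;*
- *if the position is $\{h'\}$, then the inputs support $h'$;*
- *if the setting is $\rho(h')$, then the position is $\{h'\}$.*

*Proof.* Apply G6 to $P,P^+,P^-$, then set $W:=W\wedge P$, and then apply G1 to $P$ and $W$. Rename the lanes $P,W,P^+,P^-$ as $z_0,z_1,a,b$. We call this bundle the *entrance*.

Let $\Theta$ be the digraph with arcs

$$b\to z_0,\quad b\to z_1,\quad z_0\to a,\quad z_1\to a,\quad a\to b.$$

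The set of entrance lanes that are on is empty, a vertex of $\Theta$, or the two ends of an arc.

A *stage of type 0* applies four gates:

1. $z_1:=z_1\vee(b\wedge z_0)$;
2. $b:=b\wedge s$ and $z_0:=z_0\wedge\bar s$;
3. $z_0:=z_0\vee(a\wedge u)$ and $z_1:=z_1\wedge\bar u$;
4. $z_0:=z_0\wedge t$ and $a:=a\wedge\bar t$.

It then renames the lanes $b,z_1,z_0,a$ as $a',b',z_0',z_1'$. In terms of its inputs,

$$a'=b\wedge s,\qquad b'=(z_1\vee(b\wedge z_0))\wedge\bar u,$$
$$z_0'=((z_0\wedge\bar s)\vee(a\wedge u))\wedge t,\qquad z_1'=a\wedge\bar t.$$

A stage of type 1 is obtained by exchanging the subscripts 0 and 1.

The *past register* consists of $L=4R+2$ stages of alternating types, followed by an end that checks $a\vee b\vee z_1$. The *future register* is the same with $a$ and $b$ exchanged. A full junction feeds the entrance into both. If no input of a stage is on, then neither is any output. So in a feasible setting, some lane is on at the entrance and after every stage.

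Let $\mathbb T$ be the universal cover of $\Theta$. This is the infinite oriented tree, labelled by vertices of $\Theta$, in which each vertex has the same in- and out-neighbour labels as in $\Theta$, once each. Fix a two-way infinite directed path $\Lambda$ in $\mathbb T$, such that $\Lambda(3i)$ has label $z_{\omega(i)}$. Give $\Lambda(h)$ height $h$, and extend heights to $\mathbb T$ so that they increase by one along each arc.

Deleting the vertices labelled $z_0$ leaves a collection of two-way infinite directed paths. Let $\ell^-$ be the one containing $\Lambda(h)$ for all $h<-R$, and $\ell^+$ the one containing $\Lambda(h)$ for all $h>R$. They are distinct because $\omega$ has a zero.

Reversing all arcs and exchanging $a$ with $b$ preserves $\Theta$. We therefore give the details only for the past register, and for stages of type 0.

**Proof of (a).** Let $f(h)=h$ if $\Lambda(h)$ has label $z_0$, and $f(h)=h-1$ otherwise. If the input lane labelling $\Lambda(h)$ is on, the following values turn on the output lane labelling $\Lambda(f(h))$, regardless of the unlisted switches.

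| $\Lambda(h)$ | $b$ | $z_0$ | $z_1$ | $a$, after $z_0$ | $a$, after $z_1$ |
|---|---|---|---|---|---|
| Values | $s=1$ | $s=0,\ t=1$ | $u=0$ | $u=1,\ t=1$ | $t=0$ |

To define $\rho(h)$, let the entrance pass only the label of $\Lambda(h)$. Set the first stage for $h$, the second for $f(h)$, and so on, with unlisted switches at 0. Any two consecutive stages lower the height by at least one. The end therefore receives the label of a vertex of $\Lambda$ below height $-R$, and its check is satisfied.

Now suppose that the input lanes for $h$ and $h+1$ are both on. We show by induction from the end of the register that its setting for $h$ can be changed into its setting for $h+1$. The maps $f$ are nondecreasing, so all intermediate heights also arrive at the end below $-R$.

Unless the labels are $b$ followed by $z_0$, the two columns of the table are compatible. In that case $f(h)$ and $f(h+1)$ are equal or consecutive. By changing only unlisted switches, we turn on both outputs. We then move the later stages by induction, and restore the unlisted switches.

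If the labels are $b$ followed by $z_0$, the outputs must pass through $a',b',z_0'$. Set $u=0$, which turns on $b'$, and move the later stages from $a'$ to $b'$. Then set $s=0$ and $t=1$, and move them from $b'$ to $z_0'$.

Finally, if the reader's inputs support $h$ and $h+1$, the entrance can pass both labels while the two registers move. This proves (a).

**Proof of (b).** A *cell of $\mathbb T$* is a vertex or the two ends of an arc. For a vertex $x$, let $B(x)=\{x\}$ if $x$ has label $z_0$. Otherwise let $B(x)$ be the set of its in-neighbours. For an arc $x\to y$, let $B(\{x,y\})=B(x)\cup B(y)\cup\{x\}$. The formulas for a stage give this table.

| Inputs that are on | Outputs that are on lie in one of | Labels in $B$ |
|---|---|---|
| $a$ | $\{z_0'\},\ \{z_1'\}$ | $z_0,z_1$ |
| $b$ | $\{a'\}$ | $a$ |
| $z_0$ | $\{z_0'\}$ | $z_0$ |
| $z_1$ | $\{b'\}$ | $b$ |
| $a,b$ | $\{z_0',a'\},\ \{z_1',a'\}$ | $z_0,z_1,a$ |
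| $b,z_0$ | $\{a',b'\},\ \{b',z_0'\}$ | $a,b,z_0$ |
| $b,z_1$ | $\{a',b'\}$ | $a,b$ |
| $z_0,a$ | $\{z_0'\},\ \{z_1'\}$ | $z_0,z_1$ |
| $z_1,a$ | $\{b',z_1'\},\ \{z_0'\}$ | $b,z_0,z_1$ |

In each row the vertices of $B$ have distinct labels. Thus, if a cell $K$ of $\mathbb T$ represents the inputs that are on, the outputs that are on select a unique subset $K'$ of $B(K)$. The table shows that $K'$ is again a cell. Every vertex of $K'$ has a directed path, possibly of length zero, to the highest vertex of $K$.

A *lift* of a feasible state is a cell $K_0$ whose labels are the entrance lanes that are on. It determines cells $K_1,\ldots,K_L$ along the past register, and similarly along the future register. Call the lift *anchored* if the two last cells meet $\ell^-$ and $\ell^+$, respectively. We establish four facts.

*The setting $\rho(h)$ has the anchored lift $\{\Lambda(h)\}$.* Since $\Lambda(f(h))\in B(\Lambda(h))$, the successive cells contain the vertices used in the proof of (a).

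*Steps preserve anchoring.* The sets of entrance lanes before and after a step are nested, so we can choose nested lifts. The map $B$ respects inclusion, and all signals change in the same direction. Hence the two versions of each $K_j$ are nested. By the final check, both versions of $K_L$ contain a vertex not labelled $z_0$. These vertices are equal or adjacent, so both versions meet $\ell^-$.

*A state has at most one anchored lift.* Two lifts differ by a label-preserving automorphism of $\mathbb T$. If both are anchored, this automorphism preserves $\ell^-$ and $\ell^+$. It therefore fixes the vertex of $\ell^-$ nearest to $\ell^+$. The neighbours of any vertex have distinct labels, so the automorphism is the identity.

*If an anchored lift is a single vertex $x$, then $x$ lies on $\Lambda$.* The past register gives a directed path from $\ell^-$ to $x$, and the future register gives one from $x$ to $\ell^+$. So $x$ lies on a directed path from a sufficiently early vertex of $\Lambda$ to a sufficiently late one. Paths in a tree are unique.

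Define the position to be the set of heights of the anchored lift. Each entrance lane requires its phase, and $z_1$ also requires $W$. The four facts now give (b). ∎

### 4.3 The Reduction

*Proof of Theorem 9.* Take a C2C instance $(G,y_s,y_t)$. We represent a valid pair, with one option per vertex, by shifts of words.

**The words.** Let $X$ contain a variable $x_v$ for each vertex, and a reference variable $x_*$. Let $Y$ contain a variable $y_e$ for each edge, and a reference variable $y_*$. Each variable $u$ will have an integer *offset* $o_u$, which is *in range* if $0\le o_u\le m_u$. The bounds are as follows.

- The reference variables have $m_u=0$.
- For $y_e$ we have $m_u=1$. The two offsets stand for the orientations of $e$.
- For $x_v$ we have $m_u=4$ at an OR vertex, and $m_u=2$ at an AND vertex. Offset $2k$ stands for option number $k$, counting from 0.

A triple $(u,u',\delta)$, with $u\in X$ and $u'\in Y$, forbids $o_u-o_{u'}=\delta$. For each vertex $v$, take the triples $(x_v,y_*,1)$ and $(x_v,y_*,3)$. For each edge $e$ in option $k$ of $v$, take $(x_v,y_e,2k-\beta)$, where offset $\beta$ directs $e$ away from $v$. The offset vectors that are in range and respect all triples are exactly the encodings of valid pairs. Note that always $-1\le\delta\le4$.

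Number the triples $1,\ldots,M$, and put $n=10(M+1)$. The word $\omega_u$ has ones at the following indices and zeros elsewhere:

- outside $[2,n-1+m_u]$ if $u\in X$, and outside $[1,n+m_u]$ if $u\in Y$;
- at $2$ and $n-1$, if $u=y_*$;
- at $10j+\delta$ in $\omega_u$ and at $10j$ in $\omega_{u'}$, if the $j$th triple is $(u,u',\delta)$.

We say that $u$ *displays* $\omega_u(i+o_u)$ at index $i$. An offset vector is *conflict-free* if there is no index $i\in[1,n]$ at which both a variable of $X$ and a variable of $Y$ display 1.

**Claim.** *If a conflict-free vector is in range on $X$ or on $Y$, then it is in range on both. A vector that is in range is conflict-free if and only if it encodes a valid pair.*

*Proof.* If $o_{y_*}=0$, then every $u\in X$ must display 0 at $2$ and at $n-1$. This forces $0\le o_u\le m_u$. If $o_{x_*}=0$, then every $u\in Y$ must display 0 at $1$ and at $n$, with the same consequence.

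Suppose all offsets are in range. Then all of $Y$ displays 0 at $1$ and $n$, and all of $X$ displays 0 at $2$ and $n-1$. At the other indices, displayed ones come only from triples. Those of triple $j$ appear within $[10j-5,10j+4]$, and these intervals are disjoint. The two ones of a triple coincide exactly when $o_u-o_{u'}=\delta$. ∎

**The circuit.** Put $N=3n$ and $R=N+20$, and take a clock.

The *low reader* stores the word whose only zero is at index 0. With new switches $s_0,s_1,s_2$, its inputs are

$$(P,P^+,P^-,W)=(P_0,\ P_1\wedge\bar s_1,\ P_2\wedge\bar s_2,\ \bar s_0).$$

We define the signal $\mathit{low}=s_0\wedge s_1\wedge s_2$. The *high reader* and the signal $\mathit{high}$ are defined in the same way, with their own switches, from the word whose only zero is at index $n$.

Each variable $u$ has a reader for $\omega_u$. With one further switch $w$, its inputs $(P,P^+,P^-,W)$ are

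$$(P_2\vee\mathit{low},\ P_0,\ P_1,\ w)\ \text{ if }u\in X,\qquad (P_2\vee\mathit{high},\ P_0,\ P_1,\ \bar w)\ \text{ if }u\in Y.$$

This circuit can be assembled from our pieces. The source feeds a half junction that splits $P_0$ and $P_1$, and whose further edge is the switch $w$. One outgoing bundle is $(P_0,P_1,P_2,w)$. It enters a second half junction that splits $P_0$ and $P_1$, sends $P_2$ towards the low reader, and sends $w$ towards the readers of $X$.

The further edge of this second junction carries $P_2\vee\mathit{low}$. On the way to the low reader, this lane meets one gate G3, two gates G1 and the switch $s_0$, after which it is the reader's input $W$. On the other side, full junctions distribute the bundle to the readers of $X$. The half for $Y$ is symmetric.

An offset vector defines a setting: the clock shows $\{0\}$, the low and high readers are in $\rho(0)$, the reader of $u$ is in $\rho(1+3o_u)$, and all remaining switches are 0. Our initial and target settings come from valid pairs extending $y_s$ and $y_t$.

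**Claim.** *If these settings are connected, then so are $y_s$ and $y_t$.*

*Proof.* The low reader forces some phase to be on. By Lemmas 6 and 11, the positions of the low and high readers always lie in the clock's cell. In particular, the clock finishes at $\{0\}$.

If $\mathit{low}$ is on, then $P$ is the only input of the low reader that can be on. Its position is therefore $\{0\}$, so the clock's cell contains 0. Likewise, $\mathit{high}$ can be on only if the cell contains $N$.

Consider a time interval in which the clock avoids 0. The readers of $X$ then receive just the clock's phases. By Lemma 6, each has a constant offset $o_u$ such that its position lies in $C_\tau+1+3o_u$. The same holds for $Y$ while the clock avoids $N$.

Each sweep thus has a fixed offset vector. When the clock shows $\{3i-1\}$, the reader of $u$ has position $\{3(i+o_u)\}$. It needs $W$ if $u$ displays 1 at $i$. Since $w$ and $\bar w$ are never both on, the vector is conflict-free.

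List the initial vector, the vectors of the sweeps and the target vector. By the three facts on sweeps, consecutive vectors agree on $X$ or on $Y$. By induction and the previous claim, all are in range and encode valid pairs. Lemma 5 finishes the proof. ∎

**Claim.** *If $y_s$ and $y_t$ are connected, then so are the two settings.*

*Proof.* A conflict-free vector in range allows a sweep in either direction. Turn on the next phase, move the readers one at a time by Lemma 11(a), and turn off the old phase. Before moving to $3i-1$, set $w$ in favour of the side that displays a 1 at index $i$, if there is one. This is allowed because no variable's reader needs $W$ at its current position.

When the clock shows $\{0\}$, we can change the offsets of $X$. Turn on $P_1$, turn on $\mathit{low}$, and set $w=1$. The low reader and the readers of $Y$ need only $P_0$, so they remain feasible. Every reader of $X$ now has all four inputs on, and can move to $\rho(1+3o_u)$ for any new offset in range. Then undo the preparations.

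When the clock shows $\{N\}$, we can change the offsets of $Y$ in the same way, using $\mathit{high}$ and $w=0$. Hence we can follow the alternating sequence given by Lemma 5. ∎

The circuit has polynomial size. Lemmas 4 and 10(b) turn it into an equivalent AND/OR graph of treewidth at most 4. ∎

## 5 Applications

We view a set of vertices as a set of tokens. A *jump* moves one token to another vertex, and a *slide* is a jump along an edge.

> **Independent Set Reconfiguration (TJ or TS)**
> **Instance:** A graph and two independent sets of equal size.
> **Question:** Can one be transformed into the other by jumps (TJ) or slides (TS), with every intermediate set independent?

In the token addition and removal version (TAR), a move adds or removes one token, and the size must stay at or above a given threshold. For two independent sets of size $k$, TAR with threshold $k-1$ is equivalent to TJ [7].

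**Theorem 12.** *The TS, TJ and TAR versions of Independent Set Reconfiguration are PSPACE-complete on graphs of maximum degree 3 and treewidth at most 4. They are also PSPACE-complete on planar graphs of maximum degree 3 and bandwidth at most 89.*

*Proof.* We use the reduction of Hearn and Demaine [5], applied to a network of and, or and free nodes.

For each edge $e=uv$, create adjacent vertices $(e,u)$ and $(e,v)$. A token on $(e,v)$ means that $e$ points away from $v$. At an and node $v$ with main edge $e$ and side edges $f,g$, join $(e,v)$ to $(f,v)$ and $(g,v)$. At an or node $v$, add a triangle and match its corners to the three vertices $(e,v)$. The resulting graph $H$ has maximum degree 3.

The edge pairs and the triangles partition $H$ into cliques. An independent set with one token in each clique is maximum. It encodes a legal configuration, together with a choice of incoming edge at each or node. Every jump between such sets stays within a clique, so it is a slide, and it either changes one choice or makes one move of the network. Conversely, every move can be made after changing at most one choice. The instances are therefore equivalent under both TS and TJ, and hence under TAR.

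For the network of Section 4, $H$ is a subdivision of the graph in Lemma 10(a), so its treewidth is at most 4. For the graph of Theorem 7, $H$ is planar and has at most six vertices for each original vertex. Its bandwidth is thus at most $6\cdot14+5=89$. ∎

The reconfiguration versions of other vertex subset problems are defined in the same way.

**Theorem 13.** *The TS and TJ versions of Vertex Cover, Dominating Set, Feedback Vertex Set and Odd Cycle Transversal Reconfiguration are PSPACE-complete on graphs of treewidth at most 4. They are also PSPACE-complete on planar graphs of bandwidth at most 224. In both cases the maximum degree is at most 6.*

*Proof.* For vertex cover, take complements in Theorem 12. The resulting covers are minimum.

For the other problems we use a known reduction [4, 8, 11]. Extend every edge of $H$ to a triangle with a new vertex. Every vertex cover of $H$ is a solution in the new graph, so slides between covers remain valid. Conversely, every solution meets each added triangle. Replacing each new vertex by a fixed one of its two neighbours therefore maps solutions to vertex covers of $H$, without increasing their size. A sequence of jumps between solutions of minimum size maps to a sequence of jumps between minimum covers, with possible repetitions.

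The construction preserves planarity and the treewidth bound, and at most doubles the degrees. Each vertex of the AND/OR graph now accounts for at most 15 vertices, which gives bandwidth at most $15\cdot14+14=224$. ∎

## 6 Conclusions

The constant in van der Zanden's theorem can be taken to be 14, for both C2C and C2E NCL. Without planarity, C2C NCL is PSPACE-complete at treewidth 4, and so are several classical reconfiguration problems.

The two bounds come from different constructions. Our graphs of treewidth 4 are not planar, because a full junction connects three parts of the graph to the same four vertices. We do not know whether planarity can be kept at treewidth 4, and we have proved the treewidth bound only for C2C.

For AND/OR graphs, treewidth 3 is the only value left undecided. Our registers use the two independent cycles of $\Theta$, whereas a three-phase clock has only one, so that case appears to need a different idea. We also have no reason to believe that bandwidth 14 is optimal.
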